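\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mech}{\textsc{TwoClaims}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\firm}{\mathrm{firm}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\opt}{M^*}

\title{Beating One Half for Strategyproof Stable Matching\\ with Ties on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We consider two-sided matching markets in which preference lists may be incomplete and may contain ties. Stable matchings of such a market can differ in size by a factor of two, and finding a largest one is NP-hard. A stable matching with two thirds of the maximum size can be found in polynomial time if incentives are ignored.

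Much less is achievable when one side reports its preferences strategically. Hamada, Miyazaki, and Yanagisawa [ISAAC 2019] proved that no deterministic strategyproof stable mechanism guarantees more than half of the maximum size. To our knowledge, no better guarantee was known for randomized mechanisms when both sides have ties.

We give a randomized mechanism with guarantee $(10-2\sqrt3)/11>0.594$, that is, a $1.684$-approximation. It runs in polynomial time, and it is stable and strategyproof for every outcome of its coins. The mechanism is deferred acceptance with a single lottery and two strengths of proposal. We analyze it by gain sharing, applied to the school-optimal stable matching of a market whose lists are cut off at the optimum. We also show that its guarantee is at most $0.6$.

\section{Introduction}

In school choice, students rank the schools they are willing to attend, and schools rank students by coarse priorities. Ties occur on both sides. A matching is \emph{(weakly) stable} if no student and school strictly prefer each other to their assignments. Breaking the ties and running the deferred acceptance algorithm of Gale and Shapley~\cite{GS62} always produces a stable matching, but the number of matched students depends on how the ties are broken. The problem of maximizing this number is known as MAX SMTI. We write approximation ratios as numbers at most one. The problem has been studied in two settings.

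\paragraph{Known Preferences.} MAX SMTI is NP-hard, and every stable matching is a $1/2$-approximation~\cite{MIIMM02}. McDermid~\cite{McD09} obtained the ratio $2/3$, and Kir\'aly~\cite{Kir13} and Paluch~\cite{Pal14} obtained it with simpler and faster algorithms. When only one side has ties, Lam and Plaxton~\cite{LP19} achieve $e/(e+1)$. Halld\'orsson et al.~\cite{HIMY04} showed that random tie-breaking achieves $7/10$ when only one side has ties and each list has at most one tie, of length two.

\paragraph{Reported Preferences.} In practice, students report their own lists. A mechanism that tries to match many students invites them to hide their fallback options. Hamada, Miyazaki, and Yanagisawa~\cite{HMY19} determined the power of deterministic mechanisms that are strategyproof for students. The best ratio is $2/3$ if only students have ties. It is $1/2$ in general, and already when only schools have ties.

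Randomization is known to help in house allocation, where every school is indifferent among all students. There, random serial dictatorship achieves $1-1/e$~\cite{BCK11,BM15}, and Krysta et al.~\cite{KMRZ19} extended this to students with ties. These results use the absence of priorities. Under priorities, the usual randomization is a single lottery that breaks all the schools' ties~\cite{APR09}. This alone does not beat $1/2$ when students also have ties (Appendix~\ref{app:ingredients}).

\paragraph{Our Contribution.} We show that randomization beats $1/2$ on general instances, with no restriction on the position, number, or length of the ties. We know of no earlier strategyproof mechanism that does so.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{theorem}\label{thm:intro}
There is a polynomial-time randomized mechanism for MAX SMTI that is stable and strategyproof for students for every outcome of its coins, and whose approximation ratio is at least
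\[
\Gamma=\frac{10-2\sqrt3}{11}>0.594 .
\]
\end{theorem}
\end{tcolorbox}

The theorem extends to schools with capacities (Appendix~\ref{app:capacity}). In Section~\ref{sec:hard} we show that the ratio of our mechanism is at most $3/5$, so the analysis is tight to within $0.006$. We do not determine the best ratio over all randomized strategyproof mechanisms.

\section{Our Techniques}

We use the gain-sharing analysis of the \textsc{Ranking} algorithm of Karp, Vazirani, and Vazirani~\cite{KVV90}, which is due to Devanur, Jain, and Kleinberg~\cite{DJK13} (see also Eden et al.~\cite{EFFS21}). Each matched pair divides one unit of gain according to a random rank. One then shows that the two ends of each optimal edge collect at least $\Gamma$ in expectation, by comparing the outcomes with and without one of the ends. We fix a maximum stable matching $\opt$ and follow this plan.

\paragraph{Two Kinds of Ties.} Suppose that a student takes a school away from its partner in $\opt$. By the stability of $\opt$, either the school does not strictly prefer him, or he does not strictly prefer the school. The first case is governed by the schools' ties, and we handle it with a lottery. The second is governed by the students' ties. For these, we let each student make a \emph{soft} claim at every school in an indifference class before he makes a \emph{firm} claim at any of them. Soft claims lose to all firm claims. This device is Kir\'aly's promotion idea~\cite{Kir13}. Hamada et al.~\cite{HMY19} first used it in a strategyproof mechanism, and the formulation with parallel edges follows Yokoi~\cite{Yok21}. The new part of this paper is the joint analysis of the two devices.

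\paragraph{Cutting the Lists at the Optimum.} A student may end up at a school that he ranks below his partner in $\opt$, and the stability of $\opt$ says nothing about such a pair. We remove these pairs by cutting each student's list at his partner in $\opt$. This is done only in the analysis, and it can only reduce the number of matched students.

\paragraph{Passing to the School-Optimal Matching.} In \textsc{Ranking}, if a vertex is unmatched then deleting it changes nothing. Student-proposing deferred acceptance lacks this property. A student can start a chain of rejections that improves several schools and then displaces the student himself. We therefore share the gains of the \emph{school-optimal} stable matching, which has the same size. For this matching we prove the following. If a student is unmatched for \emph{some} value of his lottery number, then his partner in $\opt$ holds a strong claim for \emph{every} value of that number.

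\paragraph{Pricing the Captures.} A student who wins a school through strictly higher priority than its partner in $\opt$ must leave that school a large gain, whatever his lottery number. We call such a win a \emph{capture}. Soft claims ensure that the capturing student's own partner in $\opt$ is matched, and its gain compensates him. Balancing these two effects leads to a piecewise linear sharing function.

\section{Preliminaries}

\subsection{Instances and Mechanisms}

An instance consists of students and schools, and each school has one seat. Each school $j$ has a publicly known weak order $\succeq_j$ on the students it accepts. Each student $i$ reports a weak order $\succeq_i$ on the schools he accepts. We write $\succ$ for strict preference and $\sim$ for indifference. Everyone strictly prefers an acceptable partner to being unmatched, which we denote by $\bot$.

A \emph{matching} $M$ is a set of disjoint, mutually acceptable pairs, and $M(a)$ is the partner of agent $a$. A mutually acceptable pair $(i,j)$ \emph{blocks} $M$ if $j\succ_i M(i)$ and $i\succ_j M(j)$. A matching with no blocking pair is \emph{stable}.

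A deterministic mechanism is \emph{strategyproof} if no student can obtain a strictly better outcome by changing his report, whatever the others report. A randomized mechanism has \emph{approximation ratio} at least $\Gamma$ if its output $M$ satisfies $\E|M|\ge\Gamma|\opt|$ on every instance.

\subsection{Contract Markets}

A \emph{contract market} is a bipartite multigraph on students and schools. Its edges are called \emph{contracts}. Each agent ranks its incident contracts strictly, and prefers each of them to being unmatched. A matching of the multigraph is \emph{stable} if no contract is strictly preferred by both of its ends to what they hold.

We use the following classical results. For simple graphs they appear in~\cite{GS62,DF81,Rot82,GS85}. For multigraphs they are the unit-demand case of the results of Hatfield and Milgrom~\cite{HM05}.

\begin{fact}\label{fact:classic}
The following hold in every contract market.
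\begin{enumerate}
\item Student-proposing deferred acceptance returns a stable matching in polynomial time.
\item There is a \emph{school-optimal} stable matching, which every school weakly prefers to every stable matching.
\item All stable matchings cover the same agents.
\item In student-proposing deferred acceptance, no student obtains a contract that he strictly prefers by submitting a different list of contracts.
\end{enumerate}
\end{fact}

\subsection{The \mech{} Mechanism}

Fix an ordering of the schools that does not depend on the reports.

\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]
\textbf{Algorithm 1:} \mech{}
\begin{enumerate}
\item Draw an independent uniform lottery number $y_i\in(0,1)$ for each student $i$.
\item For each mutually acceptable pair $(i,j)$, create two contracts, $(i,j,\soft)$ and $(i,j,\firm)$.
\item School $j$ ranks all firm contracts above all soft contracts. Within each kind it follows $\succeq_j$, and breaks ties in favor of the smaller lottery number.
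\item Student $i$ ranks contracts by $\succeq_i$. Within an indifference class he ranks all soft contracts above all firm contracts. Within each kind he follows the fixed ordering of the schools.
\item Run student-proposing deferred acceptance, and return the pairs that sign a contract.
\end{enumerate}
\end{tcolorbox}

We write $\y$ for the vector of lottery numbers, $\C(\y)$ for the resulting contract market, and $M(\y)$ for the output. The lottery numbers are distinct with probability one, and we only consider such vectors. The mechanism uses only their relative order, so it can be implemented with a uniformly random permutation.

\section{Structural Properties of \mech{}}

Section~\ref{sec:incentives} establishes stability and strategyproofness. Section~\ref{sec:truncation} replaces $\C(\y)$ by a smaller market, and Section~\ref{sec:compare} proves the two properties of that market on which the analysis rests.

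\subsection{Stability and Strategyproofness}\label{sec:incentives}

\begin{claim}\label{claim:sp}
For every fixed $\y$, the matching $M(\y)$ is stable and the mechanism is strategyproof.
\end{claim}

\begin{proof}
Let $(i,j)$ be mutually acceptable with $j\succ_i M(\y)(i)$. Then $i$ prefers $(i,j,\firm)$ to his outcome in the contract market. By stability in $\C(\y)$, school $j$ holds a contract that it ranks above $(i,j,\firm)$. This is a firm contract with a student $k\succeq_j i$, so $(i,j)$ does not block.

For strategyproofness, note that a school's ranking of the possible contracts depends only on its priorities and on $\y$. A false report by $i$ therefore amounts to submitting a different list of contracts. If this gave him a strictly better school under $\succeq_i$, it would give him a contract that is strictly higher on his truthful list. If it left him unmatched he would gain nothing, since truthful reporting never assigns him an unacceptable school. Fact~\ref{fact:classic}(4) now completes the proof.
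\end{proof}

\subsection{Truncation Lemma}\label{sec:truncation}

A \emph{truncation} of a contract market deletes a final segment from each student's list. The segment may be empty or may be the whole list. The next lemma is a form of the comparative statics of Gale and Sotomayor~\cite{GS85}. We prove it in the Deferred Proofs, because our markets have parallel contracts.

\begin{lemma}[Truncation Lemma]\label{lem:trunc}
Let $\C'$ be a truncation of $\C$. Every school weakly prefers the school-optimal stable matching of $\C$ to every stable matching of $\C'$.
\end{lemma}

\begin{definition}[Truncated market]
The market $\T(\y)$ is obtained from $\C(\y)$ as follows. If $(i,j)\in\opt$, delete all contracts that $i$ ranks below $(i,j,\firm)$. If $i$ is unmatched in $\opt$, delete all his contracts. We write $\mu(\y)$ for the school-optimal stable matching of $\T(\y)$.
\end{definition}

The set of deleted contracts does not depend on $\y$. For $(i,j)\in\opt$, both $(i,j,\soft)$ and $(i,j,\firm)$ remain, and every remaining contract of $i$ is with a school $j'\succeq_i j$.

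\begin{corollary}\label{cor:size}
For every $\y$, we have $|M(\y)|\ge|\mu(\y)|$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:trunc}, every school covered by $\mu(\y)$ is covered by the school-optimal stable matching of $\C(\y)$. By Fact~\ref{fact:classic}(3), it is also covered by $M(\y)$.
\end{proof}

\subsection{Captures and Critical Lottery Numbers}\label{sec:compare}

\begin{definition}[Capture]
A contract $(k,j,\firm)$ is a \emph{capture} if $k\succ_j\opt(j)$. This includes the case $\opt(j)=\bot$. A soft contract is never a capture.
\end{definition}

\begin{claim}\label{claim:capture}
Let $(i,j)\in\opt$. If $i$ holds a capture in $\mu(\y)$, then $j$ is matched in $\mu(\y)$.
\end{claim}

\begin{proof}
Let $(i,j',\firm)$ be the capture. Since $i\succ_{j'}\opt(j')$ and $\opt$ is stable, we have $j\succeq_i j'$. Since the contract belongs to $\T(\y)$, we also have $j'\succeq_i j$. Thus $j$ and $j'$ lie in the same indifference class, and $i$ prefers $(i,j,\soft)$ to the contract he holds. If $j$ were unmatched, $(i,j,\soft)$ would contradict the stability of $\mu(\y)$.
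\end{proof}

Now fix $(i,j)\in\opt$ and the lottery numbers $\y_{-i}$ of the other students. We write $\mu_t=\mu(t,\y_{-i})$ for the matching obtained when $y_i=t$. Here $t$ ranges over $(0,1)$, excluding the finitely many entries of $\y_{-i}$.

\begin{definition}[Critical lottery number]
Let $U$ be the set of values $t$ for which $i$ is unmatched in $\mu_t$. If $U\neq\emptyset$, the \emph{critical lottery number} of $i$ is $\theta=\inf U$.
\end{definition}

By definition, $i$ is matched in $\mu_t$ for all $t<\theta$. We will not need to know whether he is matched for $t>\theta$.

\begin{claim}\label{claim:critical}
Suppose that $U\ne\emptyset$. For every $t$, school $j$ holds a firm contract in $\mu_t$, with a student $k$ such that
\begin{equation}\label{eq:strong}
k\succ_j i\qquad\text{or}\qquad \bigl(k\sim_j i\ \text{ and }\ y_k\le\theta\bigr).
\end{equation}
\end{claim}

\begin{proof}
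Let $\T_{-i}$ be the truncated market with all contracts of $i$ deleted, and let $\nu$ be its school-optimal stable matching. Neither depends on $t$.

Take any $u\in U$. Since $i$ is unmatched in $\mu_u$ and $\mu_u$ is stable, school $j$ holds a contract that it ranks above $(i,j,\firm)$ when $y_i=u$. Deleting the contracts of an unmatched student preserves stability, so $\mu_u$ is also stable in $\T_{-i}$. Hence $j$ weakly prefers $\nu$ to $\mu_u$. It follows that $j$ holds in $\nu$ a firm contract with a student $k_0$ such that either $k_0\succ_j i$, or $k_0\sim_j i$ and $y_{k_0}<u$. The student $k_0$ is the same for all $u\in U$, so $k_0$ satisfies~\eqref{eq:strong}.

Now take any $t$. The market $\T_{-i}$ is a truncation of $\T(t,\y_{-i})$. By Lemma~\ref{lem:trunc}, school $j$ weakly prefers $\mu_t$ to $\nu$. So it holds a firm contract in $\mu_t$ with a student $k$, possibly $i$ himself, such that either $k\succ_j k_0$, or $k\sim_j k_0$ and $y_k\le y_{k_0}$. In both cases $k$ inherits~\eqref{eq:strong} from $k_0$.
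\end{proof}

\section{Gain Sharing}

Let $f:[0,1]\to[0,1]$ be a nondecreasing function, which we choose in Section~\ref{sec:function}.

\begin{definition}[Gains]\label{def:gain}
For each contract of $\mu(\y)$, between a student $k$ and a school $j$, set
\[
g(k)=\begin{cases} f(0) & \text{if the contract is a capture},\\ f(y_k) & \text{otherwise},\end{cases}
\qquad\qquad g(j)=1-g(k).
\]
Agents that are unmatched in $\mu(\y)$ have gain zero.
\end{definition}

The following bounds are immediate from the monotonicity of $f$.

\begin{fact}\label{fact:min}
Every matched student has gain at least $f(0)$. Every matched school has gain at least $1-f(1)$.
\end{fact}

\begin{claim}\label{claim:sum}
If $\E[g(i)+g(j)]\ge\gamma$ for every $(i,j)\in\opt$, then $\E|M(\y)|\ge\gamma|\opt|$.
\end{claim}

\begin{proof}
The gains are nonnegative and sum to $|\mu(\y)|$, and the pairs of $\opt$ are disjoint. By Corollary~\ref{cor:size},
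\[
\E|M(\y)|\ \ge\ \E|\mu(\y)|\ \ge\sum_{(i,j)\in\opt}\E[g(i)+g(j)]\ \ge\ \gamma|\opt|.\qedhere
\]
\end{proof}

\section{Lower Bounding Gains for Fixed $\y_{-i}$}

Fix $(i,j)\in\opt$ and $\y_{-i}$. We bound the expectation of $g(i)+g(j)$ over $y_i$ in two cases, according to whether $U$ is empty.

\subsection{The Student Is Sometimes Unmatched}

\begin{claim}\label{claim:caseA}
If $U\ne\emptyset$, then
\[
\E[g(i)+g(j)\mid\y_{-i}]\ \ge\ \theta f(0)+1-f(\theta).
\]
\end{claim}

\begin{proof}
For $y_i<\theta$, student $i$ is matched, so $g(i)\ge f(0)$ by Fact~\ref{fact:min}. This contributes at least $\theta f(0)$.

For every value of $y_i$, Claim~\ref{claim:critical} shows that $j$ holds a firm contract with a student $k$ satisfying~\eqref{eq:strong}. Recall that $i=\opt(j)$. If $k\succ_j i$, the contract is a capture and $g(j)=1-f(0)$. Otherwise it is not a capture, and $g(j)=1-f(y_k)$ with $y_k\le\theta$. In both cases $g(j)\ge1-f(\theta)$.
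\end{proof}

\subsection{The Student Is Always Matched}

\begin{claim}\label{claim:caseB}
If $U=\emptyset$, then
\[
\E[g(i)+g(j)\mid\y_{-i}]\ \ge\ \int_0^1\min\{f(t),\ f(0)+1-f(1)\}\,dt.
\]
\end{claim}

\begin{proof}
Let $y_i=t$. Student $i$ holds a contract in $\mu_t$. If it is not a capture, then $g(i)=f(t)$. If it is a capture, then $g(i)=f(0)$, and $j$ is matched by Claim~\ref{claim:capture}. Fact~\ref{fact:min} then gives $g(j)\ge1-f(1)$.
\end{proof}

\section{Choosing the Sharing Function}\label{sec:function}

Claim~\ref{claim:caseA} limits how fast $f$ can grow, and Claim~\ref{claim:caseB} limits how large it is useful to make $f(1)$. We meet both limits by setting
\begin{equation}\label{eq:f}
s=\frac{1+2\sqrt3}{11}\approx0.4058,\qquad f(t)=\min\Bigl\{s(1+t),\ \frac{1+s}{2}\Bigr\}.
\end{equation}
Then $\Gamma=1-s$, and $s$ is a root of $11s^2-2s-1$.

\begin{claim}\label{claim:f}
The function in~\eqref{eq:f} is nondecreasing with values in $[0,1]$, and it satisfies:
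\begin{enumerate}
\item $\theta f(0)+1-f(\theta)\ge\Gamma$ for every $\theta\in[0,1]$;
\item $\int_0^1\min\{f(t),\ f(0)+1-f(1)\}\,dt=\Gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $1/3<s<1$, the two pieces of $f$ meet at $t_0=(1-s)/(2s)\in(0,1)$. Thus $f$ increases from $f(0)=s$ to $f(1)=(1+s)/2<1$.

For (1), we have $\theta s+1-f(\theta)\ge\theta s+1-s(1+\theta)=1-s$.

For (2), observe that $f(0)+1-f(1)=(1+s)/2=f(1)$, so the integrand equals $f(t)$. The region under $f$ is a rectangle with a triangle removed, which gives
\[
\int_0^1f(t)\,dt=\frac{1+s}{2}-\frac12\cdot t_0\cdot\frac{1-s}{2}=\frac{1+s}{2}-\frac{(1-s)^2}{8s}.
\]
Subtracting $1-s$ from this leaves $(11s^2-2s-1)/(8s)=0$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
\mech{} runs in polynomial time, and it is stable and strategyproof for every lottery outcome. Its approximation ratio is at least $\Gamma=(10-2\sqrt3)/11$.
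\end{theorem}

\begin{proof}
The running time follows from Fact~\ref{fact:classic}(1). Stability and strategyproofness are Claim~\ref{claim:sp}.

Define the gains using the function in~\eqref{eq:f}. Fix $(i,j)\in\opt$ and $\y_{-i}$. If $U\neq\emptyset$, Claims~\ref{claim:caseA} and~\ref{claim:f}(1) give $\E[g(i)+g(j)\mid\y_{-i}]\ge\Gamma$. If $U=\emptyset$, Claims~\ref{claim:caseB} and~\ref{claim:f}(2) give the same bound. We average over $\y_{-i}$ and apply Claim~\ref{claim:sum}.
\end{proof}

This proves Theorem~\ref{thm:intro}.

\section{A Hard Instance}\label{sec:hard}

\begin{theorem}\label{thm:hard}
The approximation ratio of \mech{} is at most $3/5$.
\end{theorem}

Fix an integer $K\ge1$ and a multiple $m$ of $K$. The instance consists of $K$ groups and a set $T$ of $Km$ additional students.
\begin{itemize}
\item Group $k\in\{1,\dots,K\}$ has a set $A_k$ of $m$ students. Each $a\in A_k$ has his own school $h(a)$, and these schools form the set $H_k$.
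\item Group $k$ also has a set $B_k$ of $km/K$ schools. Each $b\in B_k$ has its own student $d(b)$, who accepts only $b$. School $b$ ties all of $A_k$ in first place, followed by $d(b)$.
\item Student $a\in A_k$ accepts the schools of $\{h(a)\}\cup B_k$ and is indifferent among them. School $h(a)$ accepts $\{a\}\cup T$ and is indifferent among them.
\item Each $v\in T$ ranks the schools of $H_1,\dots,H_K$ strictly, group by group in this order. He ranks last a private school $p(v)$ that accepts only him.
\end{itemize}
We name the schools so that every $B_k$ precedes every $H_\ell$ in the mechanism's fixed ordering.

The pairs $(a,h(a))$, $(d(b),b)$, and $(v,p(v))$ form a perfect matching of size $m(5K+1)/2$. It is stable: only the students of $T$ strictly prefer other schools, and those schools are indifferent. We show that the mechanism leaves almost all private schools empty.

\begin{claim}\label{claim:hard}
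Let $\delta>0$. Suppose that for every $x\in[0,1]$ and every $k$, at most $(x+\delta)m$ students of $A_k$ and at least $(x-\delta)Km$ students of $T$ have lottery numbers below $x$. Then at most $2\delta Km$ private schools are matched in $M(\y)$.
\end{claim}

The proof is in the Deferred Proofs.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $K$ and $\delta$, the Glivenko--Cantelli theorem shows that the hypothesis of Claim~\ref{claim:hard} holds with probability $1-o(1)$ as $m\to\infty$. There are $m(3K+1)/2$ schools that are not private. Hence
\[
\frac{\E|M(\y)|}{|\opt|}\le\frac{3K+1+4\delta K}{5K+1}+o(1).
\]
Letting $m\to\infty$, then $\delta\to0$, and then $K\to\infty$ proves the theorem.
\end{proof}

\section*{Deferred Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:trunc}}]
Let $\nu$ be a stable matching of $\C'$. We turn it into a stable matching of $\C$ without making any school worse off. The lemma then follows from Fact~\ref{fact:classic}(2).

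Call a contract \emph{dominated} if its school currently holds a contract that it strictly prefers. Give each student a pointer into his list in $\C$. If he is matched in $\nu$, it points to his contract. Otherwise it points to his first deleted contract, or past the end of the list if none was deleted. We maintain the invariant that every contract before a student's pointer is dominated. This holds initially, because these contracts all belong to $\C'$ and $\nu$ is stable there.

While some unmatched student points to a contract, proceed as follows. If the contract is dominated, advance his pointer. Otherwise the school signs it and releases its previous contract, if any. The released contract is now dominated, and we advance its student's pointer past it.

Schools only improve, so dominated contracts stay dominated and the invariant is preserved. Each step advances a pointer or fills an empty school, so the process ends. At that point, every contract that a student prefers to his outcome lies before his pointer and is dominated. The final matching is therefore stable in $\C$.
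\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{claim:hard}}]
We work with the stable matching of $\C(\y)$ that the mechanism computes. We may assume that some student of $T$ is at his private school. He prefers every firm contract with a school of $H_1\cup\dots\cup H_K$, so by stability all $Km$ of these schools hold firm contracts.

Say that a student $a\in A_1\cup\dots\cup A_K$ is \emph{at home} if he is matched to $h(a)$. Since $|T|=Km$, the number of students of $T$ outside $H_1\cup\dots\cup H_K$ equals the number of students at home. It suffices to bound the latter by $2\delta Km$.

Let $k$ be the largest index such that some $a\in A_k$ is at home. Student $a$ prefers every firm contract with a school of $B_k$ to $(a,h(a),\firm)$. By stability, each of these $km/K$ schools holds a student of $A_k$ with a smaller lottery number. The hypothesis gives $km/K\le(y_a+\delta)m$, so $y_a\ge k/K-\delta$.

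If $v\in T$ has $y_v<y_a$, then $h(a)$ prefers $(v,h(a),\firm)$ to its contract. By stability, $v$ holds a contract that he ranks higher, so he is matched in $H_1\cup\dots\cup H_k$. There are at least $(y_a-\delta)Km\ge km-2\delta Km$ such students, and these groups have $km$ schools. So at most $2\delta Km$ students of the first $k$ groups are at home. By the choice of $k$, no student of a later group is at home.
\end{proof}

\appendix
\section*{Appendix}

\section{Both Ingredients Are Needed}\label{app:ingredients}

Consider students $1,2$ and schools $a,b$, where $a$ comes first in the fixed ordering. Student $2$ accepts only $a$. In both examples below, $\{(1,b),(2,a)\}$ is stable.

\paragraph{The Lottery Alone.} Let $a\sim_1 b$ and $1\succ_a2$. With firm contracts only, deferred acceptance returns $\{(1,a)\}$ for every lottery outcome, which has half the optimal size.

\paragraph{Soft Claims Alone.} Let $a\succ_1b$ and $1\sim_a2$. If the lottery is replaced by a fixed order that favors student $1$, the output is again $\{(1,a)\}$. By~\cite{HMY19}, no other deterministic strategyproof stable mechanism has a better worst-case ratio.

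\section{Schools with Capacities}\label{app:capacity}

Suppose that school $j$ has $q_j$ seats. A mutually acceptable pair $(i,j)$ now blocks if $i$ strictly prefers $j$ to his assignment, and $j$ has a free seat or holds a student $k$ with $i\succ_j k$. This is the hospitals/residents problem with ties.

\begin{corollary}
Theorem~\ref{thm:intro} holds for schools with arbitrary capacities.
\end{corollary}

\begin{proof}
We may assume that $q_j$ is at most the number of students. Replace $j$ by $q_j$ copies with the priorities of $j$, and let each student tie these copies in the position of $j$. A student blocks with $j$ exactly when he blocks with one of its copies. The two instances therefore have the same stable assignments, up to the labeling of seats. Every false report in the original instance corresponds to a false report in the new one. The claim follows by applying Theorem~\ref{thm:main} to the new instance.
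\end{proof}

\end{document}
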